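\documentclass[twocolumn,aps]{revtex4-1}

\usepackage{amsmath,amssymb}

\begin{document}

\title{When Eternal Inflation Ends: A Sharp Threshold for Homogeneous Self-Reproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mersini-Houghton and Perry argued that self-reproduction always stops if new inflating domains are required to be homogeneous. We decide this question at a hilltop of tachyonic mass $m$, for stochastic inflation on a de Sitter background with spatial gradients and noise correlations retained. For a wide, nearly quadratic hilltop we prove that homogeneous domains multiply forever, with positive probability, if $m^2<27H^2/4$. If $m^2>27H^2/4$ they die out with probability one. The threshold $\eta_V=-9/4$ differs from both the volume criterion $\eta_V=-6$ and the domain wall criterion $\eta_V=-4/3$. We also obtain the growth exponent, the tail of the end time, and the threshold for several fields.
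\end{abstract}

\maketitle

\section{Introduction}

Inflation needs a smooth start. Under standard assumptions it can begin only in a region that is already homogeneous over more than a Hubble length~\cite{vt}. Once it is under way, quantum fluctuations delay its end in some places. If those places expand faster than they decay, the process never stops~\cite{vilenkin,linde,starobinsky} and the inflating region becomes a fractal~\cite{aryal,winitzki}. On a linear slope the onset of this regime is well understood~\cite{creminelli,cotler}.

Mersini-Houghton and Perry~\cite{mhp} objected that the usual estimates follow only the value of the field. They proposed that homogeneity should also be demanded of every new domain. They found that the homogeneous fraction of space decays exponentially, and concluded that self-reproduction always stops at a finite time $t_f$. However, a decaying fraction of a growing volume can hold a growing number of domains, so their question requires an actual count.

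At a hilltop, $V\simeq V_0-\frac12m^2\phi^2$, the threshold is disputed even without this requirement. Write $\eta_V=-m^2/3H^2$ and
\begin{equation}
\mu=\sqrt{\frac94+\frac{m^2}{H^2}}-\frac32 ,
\end{equation}
so that a uniform field leaves the top as $e^{\mu Ht}$. Following slow-roll estimates~\cite{bpk,rudelius}, Tomberg and Dimopoulos~\cite{td} showed that the mean inflating volume on a wide hilltop grows up to $\mu=3$, that is $\eta_V=-6$. Fanaras and Vilenkin~\cite{fv} obtained the fractal dimension $3-\mu$, but placed the threshold at $\mu=1$, that is $\eta_V=-4/3$. Beyond that point de Sitter space supports domain walls of fixed thickness~\cite{basu}, and they argued that a perturbative stochastic description fails.

In this paper we count the homogeneous domains. For $\mu<2$ their mean number evolves as $e^{dHt}$, with
\begin{equation}
d=3-\Lambda,\qquad \Lambda=\mu+3\max(\mu-1,0).
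\label{main}
\end{equation}
For $\mu\ge2$ this is an upper bound. The first term in $\Lambda$ is the known cost of keeping the field at the top. The second is the cost of keeping the three components of its gradient small. Thus $d=6-4\mu$ beyond the domain wall point, and the threshold lies at
\begin{equation}
\mu=\frac32,\qquad m^2=\frac{27}{4}H^2,\qquad \eta_V=-\frac94 .
\end{equation}
The conclusion of Ref.~\cite{mhp} holds for steeper hilltops and fails for flatter ones. The precise statement is given in Sec.~\ref{proposal}. Its proof assumes neither slow roll nor the independence of Hubble regions, and it allows walls to form outside the domains being counted.

\section{Basics and Setup}
\label{setup}

We set $H=1$ and work on the background $ds^2=dt^2-e^{2t}dx^2$. Let $V''$ be continuous and bounded, with $V'(0)=0$ and $V''(0)=-m^2<0$, and write $-V'(\phi)=m^2\phi+r(\phi)$. With $\nu=\mu+3/2$ and $z=ke^{-t}$, the two real components of the Bunch--Davies mode at the hilltop are
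\begin{equation}
u_1=-\frac{z^{3/2}Y_\nu(z)}{\sqrt{8\pi}},\qquad u_2=\frac{z^{3/2}J_\nu(z)}{\sqrt{8\pi}} .
\end{equation}
Their time derivatives are $v_\alpha=-zu_\alpha'(z)$. Coarse-graining at $z=\epsilon$, for any fixed $\epsilon>0$, gives the phase space Langevin equations~\cite{starobinsky,grain}, in which we keep the gradient term:
\begin{align}
d\phi&=\Pi\,dt+\textstyle\sum_\alpha u_\alpha(\epsilon)\,dW^\alpha,\nonumber\\
d\Pi&=\big[-3\Pi+e^{-2t}\nabla^2\phi-V'(\phi)\big]dt\nonumber\\
&\quad+\textstyle\sum_\alpha v_\alpha(\epsilon)\,dW^\alpha .
\label{langevin}
\end{align}
The two noise fields are independent, Gaussian and white in time. Each has covariance
\begin{equation}
\langle dW(t,x)\,dW(t,y)\rangle=\frac{\sin(\epsilon e^t|x-y|)}{\epsilon e^t|x-y|}\,dt .
\label{noise}
\end{equation}
Equations~(\ref{langevin}) and (\ref{noise}) define our model. The initial data have locally finite energy and are independent of the noise.

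The noise is smooth in $x$. Subtracting it from $(\phi,\Pi)$ leaves a wave equation with a smooth source and a Lipschitz nonlinearity. Each realization therefore has a unique solution, and signals stay within light cones.

\emph{Tubes.} Call the region $|y-x|\le Re^{-t}$ the $R$-tube of the comoving point $x$. Light covers a comoving distance $e^{-s}-e^{-t}$ between times $s$ and $t$, so for $R\ge1$ the tube contains its own causal past. Its state
\begin{equation}
X_t(\xi)=(\phi,\Pi)(t,x+e^{-t}\xi),\qquad |\xi|\le R,
\end{equation}
thus obeys a closed equation,
\begin{equation}
X_t=S_tX_0+\int_0^tS_{t-s}F(X_s)\,ds+G_t .
\label{duhamel}
\end{equation}
Here $S_t$ is the evolution with $r=0$ and no noise, $F(X)=(0,r(\phi))$, and $G_t=\int_0^tS_{t-s}\,d\mathcal W_s$. The process $\mathcal W$ is the noise in the coordinates $\xi$. By Eq.~(\ref{noise}) it is a Wiener process whose law does not depend on $x$. We use the Sobolev spaces $\mathcal E_0=H^1\times L^2$ and $\mathcal E_1=H^2\times H^1$ on the ball $|\xi|\le R$.

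\emph{Growing modes.} In either space the following holds. For each integer $0\le k\le\mu$ there is a bounded projection $Q_k$ of rank $(k+1)(k+2)/2$ that commutes with $S_t$, and
\begin{equation}
S_tQ_k=e^{(\mu-k)t}Q_k,\qquad \|S_t(1-Q)\|\le Ce^{-\kappa t},
\label{split}
\end{equation}
where $Q=\sum_kQ_k$ and $\kappa>0$. These rates are the known quasinormal frequencies of de Sitter space~\cite{hintz}. We need them in these particular norms, so we give a short proof by the energy method (compare Ref.~\cite{warnick}).

In terms of $p=\Pi+\phi$, the linear equations in the tube are
\begin{align}
(\partial_t+\xi\cdot\nabla)\phi&=p-\phi,\nonumber\\
(\partial_t+\xi\cdot\nabla)p&=-2p+\nabla^2\phi+(m^2+2)\phi .
\label{tube}
\end{align}
First drop the last term. Then $\varrho=(p^2+|\nabla\phi|^2)/2$ satisfies
\begin{equation}
\partial_t\varrho=-\varrho+\nabla\cdot(p\nabla\phi-\xi\varrho).
\end{equation}
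The boundary term $p\,\partial_n\phi-R\varrho$ is nonpositive, so $\int\varrho$ decays at least as $e^{-t}$. The same applies to $e^t\partial_iX$, which is also a solution. By the Poincar\'e inequality these energies are equivalent to the squared norm, modulo the invariant line $\{\phi={\rm const},\,p=0\}$. The time-one map therefore has essential spectral radius at most $e^{-1/2}$.

The dropped term is a compact operator, by Rellich's theorem. A compact perturbation of the generator leaves the essential spectral radius unchanged~\cite{engel}. Outside the disc of radius $e^{-1/2}$, the spectrum of $S_1$ thus consists of isolated eigenvalues of finite multiplicity.

Polynomials are dense, and those of degree at most $k$ form a finite-dimensional invariant subspace. A spectral projection of finite rank therefore has only polynomials in its range. On polynomials Eq.~(\ref{tube}) is block triangular, because $\nabla^2$ lowers the degree. The block of degree $k$ is diagonalizable, with rates $\mu-k$ and $-3-\mu-k$, each of multiplicity $(k+1)(k+2)/2$. This proves Eq.~(\ref{split}).

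We single out the uniform mode $e_0=(1,\mu)$, with rate $\lambda_0=\mu$. When $\mu\ge1$ we add the three gradient modes $e_i=\xi_i(1,\mu)$, with rates $\lambda_i=\mu-1$. The index $a$ runs over these one or four modes, so that $\sum_a\lambda_a=\Lambda$. Their amplitudes $\ell_a$ are defined by $Q_0X=\ell_0(X)e_0$ and $Q_1X=\sum_i\ell_i(X)e_i$.

\emph{Noise in the growing modes.} The increments of $\mathcal W$ are isotropic superpositions of the waves $\psi_\alpha=(u_\alpha,v_\alpha)(\epsilon)\,e^{i\epsilon n\cdot\xi}$, with $|n|=1$. The map $S_t$ replaces $\epsilon$ by $\epsilon e^{-t}$ in this expression. Expanding the Bessel functions gives $S_t\psi_2=O(e^{-(3+\mu)t})$ and
\begin{equation}
S_t\psi_1=\sigma e^{\mu t}\big[(1+i\epsilon e^{-t}n\cdot\xi)(1,\mu)+O(e^{-2t})\big],
\end{equation}
where $\sigma=\pi^{-3/2}\Gamma(\nu)(2/\epsilon)^\mu$. Let $t\to\infty$ in $\ell_a(\psi)=e^{-\lambda_at}\ell_a(S_t\psi)$. We find $\ell_0(\psi_1)=\sigma$, $\ell_i(\psi_1)=i\sigma\epsilon n_i$ and $\ell_a(\psi_2)=0$. Averaging over $n$ then yields
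\begin{equation}
\ell_a(\mathcal W_t)=\sigma_a\beta_a(t),\qquad \sigma_0=\sigma,\quad\sigma_i=\frac{\sigma\epsilon}{\sqrt3},
\label{brownian}
\end{equation}
where the $\beta_a$ are independent standard Brownian motions. We also write $q_a=\langle\beta_a(1)\mathcal W_1\rangle$, so that $\ell_a(q_{a'})=\sigma_a\delta_{aa'}$.

\section{A critical examination of homogeneous self-reproduction}

\subsection{The Volume Problem}

We begin with a heuristic picture, which is not used in the proofs. For a quadratic potential $\phi\simeq e^{\mu t}\Phi(x)$ at late times, where $\Phi$ is a Gaussian field with spectrum $k^{-3-2\mu}$. The volume near the hilltop grows as $e^{(3-\mu)t}$. For $\mu>1$ the field $\Phi$ is differentiable, and this volume lies in sheets around its zero set. The sheets have physical area $e^{2t}$ and thickness $e^{(1-\mu)t}$, so they soon become too thin to hold a Hubble domain.

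A domain fits only where $\nabla\Phi$ nearly vanishes as well, and it must also avoid large fluctuations at every intermediate scale. Such points resemble Kahane's slow points, recently studied for fractional Brownian motion~\cite{esser,khosh}. Neither the total volume nor the volume fraction tells us whether they exist.

\subsection{Our proposal: Counting homogeneous domains}
\label{proposal}

Fix a radius $L>1$ and two tolerances $b,h>0$. We call the ball of physical radius $L$ about $x$ \emph{homogeneous} at a given time if

$(a)$ $|\phi|\le b$ throughout the ball, and

$(b)$ the mean of $\Pi^2+e^{-2t}|\nabla_x\phi|^2$ over the ball is at most $h^2$.

Let $E_t$ be the set of comoving points with $|x|\le D$ whose balls have been homogeneous at all times up to $t$. Here $D\ge2$ is the radius of the initial region. Let $Z_t$ be the largest number of points of $E_t$ whose balls are disjoint at time $t$. Self-reproduction ends at
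\begin{equation}
t_f=\sup\{t:Z_t\ge1\}.
\end{equation}
The anharmonicity of the hilltop is measured by $\delta=\sup_{|\phi|\le b}|V''(\phi)+m^2|$.

\emph{Theorem.} Fix $m$, $\epsilon$, $L$ and any $\theta>0$, and let $d$ be given by Eq.~(\ref{main}). There are positive constants $\delta_0,b_0,c,C$, depending only on these four numbers, for which the following statements hold whenever $\delta\le\delta_0$.

(A) For all $b$, $h$ and all initial data,
\begin{equation}
\Pr(t_f>t)\le\langle Z_t\rangle\le CD^3(1+b+h)^4e^{(d+\theta)t}.
\label{upper}
\end{equation}
In particular, if $\mu>3/2$ and $\theta<4\mu-6$, then $t_f$ is finite with probability one.

(B) Let $\mu<3/2$ and $b,h\ge b_0$, and start from $\phi=\Pi=0$. With probability at least $\max(c,1-C/D)$,
\begin{equation}
Z_t\ge c\,e^{(d-\theta)t}\quad\text{for all }t,
\end{equation}
and hence $t_f=\infty$.

(C) Let $3/2\le\mu<2$, with the same tolerances and initial data as in (B). Then $\Pr(t_f>t)\ge c\,e^{(d-\theta)t}$.

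The hypotheses describe any smooth hilltop that is wide compared with $H$. Restore units and let $V=V_0+H^2f^2U(\phi/f)$ with $U$ fixed. Taking $bH/f$ to be a small constant gives $\delta\le\delta_0$, and then $b\ge b_0$ once $f/H$ is large. The radius $L$ is arbitrary, so it can be the value $10^4$ quoted in Ref.~\cite{mhp}.

One simplification is immediate. A homogeneous tube samples only $|\phi|\le b$ and contains its own past. By uniqueness, changing $r$ outside $[-b,b]$ does not change $E_t$. This is why walls elsewhere do not matter. (Ref.~\cite{fv} makes a similar causal remark about the geometry.) We therefore continue $r$ as a constant on each side of this interval. Then $F$ is Lipschitz on $\mathcal E_0$ with constant $\delta$. It also maps $\mathcal E_0$ into $\mathcal E_1$, and $\|F(X)\|\le\delta\|X\|$ in both spaces.

We always take $\delta\le1$, and we may decrease $\theta$ freely. Constants change from line to line.

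\subsection{The probability of a homogeneous domain}
\label{probability}

To prove (A) we work in $\mathcal E_0$ with $R=1$. We first show that, for small $\delta$ and every $A>0$,
\begin{equation}
\Pr\Big(\sup_{s\le t}\|X_s\|\le A\Big)\le C(1+A)^4e^{-(\Lambda-4\theta)t}.
\label{onetube}
\end{equation}
The idea is that the noise in the first e-fold has to be finely tuned.

Put $g_a=\beta_a(1)$. The process $\mathcal W_s-\min(s,1)\sum_ag_aq_a$ is uncorrelated with the standard Gaussian vector $g$, hence independent of it. Freeze this process and the initial data, and regard $X_t$ as a function of $g$. Let $\Delta_t=X_t(g)-X_t(g')$. Equation~(\ref{duhamel}) and Gronwall's inequality give $\|\Delta_1\|\le C|g-g'|$, together with
\begin{gather}
\ell_a(\Delta_1)=(g_a-g_a')\sigma_a\!\int_0^1\!e^{\lambda_as}ds+O(\delta|g-g'|),\label{first}\\
\|\Delta_{t+T}-S_T\Delta_t\|\le C_T\,\delta\,\|\Delta_t\|\qquad(t\ge1).\label{step}
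\end{gather}

We now use the invariant cone argument of hyperbolic dynamics. Fix $a$, and suppose that $g$ and $g'$ agree in all coordinates after the $a$th. Let $Q_+$ be the sum of the projections with rate at least $\lambda_a$, and let $Q_-=1-Q_+$. Every coordinate in which $g$ and $g'$ differ belongs to a mode in the range of $Q_+$. For small $\delta$, Eq.~(\ref{first}) thus gives $\|Q_+\Delta_1\|\ge c|g-g'|$. Hence
\begin{equation}
\|Q_-\Delta_t\|\le K_0\|Q_+\Delta_t\|
\label{cone}
\end{equation}
holds at $t=1$, with $K_0$ independent of $\delta$.

By Eq.~(\ref{split}), the growth rate on the range of $Q_-$ is strictly below $\lambda_a$. Take $\theta$ smaller than the gap, and put $\rho=e^{(\lambda_a-\theta)T}$. For large $T$, the map $S_T$ multiplies norms by at least $2\rho$ on the range of $Q_+$, and by at most $\rho/2$ on the range of $Q_-$. If Eq.~(\ref{cone}) holds at time $t$, then Eq.~(\ref{step}) gives
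\begin{align}
\|Q_+\Delta_{t+T}\|&\ge(2\rho-C_T\delta)\|Q_+\Delta_t\|,\nonumber\\
\|Q_-\Delta_{t+T}\|&\le(K_0\rho/2+C_T\delta)\|Q_+\Delta_t\| .
\end{align}
For small $\delta$, Eq.~(\ref{cone}) is preserved and $\|Q_+\Delta\|$ gains a factor of at least $\rho$ at each step. So for $t\ge1$,
\begin{equation}
\sup_{s\le t}\|\Delta_s\|\ge c\,e^{(\lambda_a-\theta)t}|g-g'| .
\end{equation}

Let $\Omega$ be the set of $g$ for which $\sup_{s\le t}\|X_s\|\le A$. We have shown that two points of $\Omega$ that agree after the $a$th coordinate lie within $CAe^{-(\lambda_a-\theta)t}$ of each other. Integrating over one coordinate at a time, the volume of $\Omega$ is at most the product of these lengths. The density of $g$ is bounded, and Eq.~(\ref{onetube}) follows. The smallness required of $\delta$ does not depend on $A$.

To pass from one tube to all of them, take a grid of at most $CD^3e^{3t}$ points such that every $|x|\le D$ lies within $(L-1)e^{-t}$ of a grid point. If $x\in E_t$, the $1$-tube of that grid point lies inside the $L$-tube of $x$ up to time $t$. It therefore obeys the bound in Eq.~(\ref{onetube}), with $A=C(b+h)$. Points with disjoint balls give different grid points. Summing over the grid and renaming $4\theta$ as $\theta$ proves (A).

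\subsection{The survival of homogeneous domains}
\label{survival}

A growing mean does not imply survival, so to prove (B) we construct a surviving family. Let $\mu<2$, so that $QX=\sum_a\ell_a(X)e_a$. We work in $\mathcal E_1$ with $R=L+3$. By Sobolev embedding, this norm controls both $(a)$ and $(b)$. We choose in turn a bound $K$, a generation time $T$, a noise cutoff $N$, and finally $b_0$ and $\delta_0$.

\emph{Parents and candidates.} A parent of generation $j$ is a point $x$ whose state $X$ at time $jT$ has $\|X\|\le K$. By the scaling symmetry of Eqs.~(\ref{langevin}) and (\ref{noise}), we may reset its time to $0$ and its position to the origin. Its candidate children are the lattice points
\begin{equation}
\zeta\in4Le^{-T}\mathbb Z^3,\qquad|\zeta|\le1 ,
\end{equation}
whose number is of order $e^{3T}$. Extend $X$ to radius $R+1$ by a fixed bounded extension operator. Let $X^\zeta$ be its restriction to the ball of radius $R$ about $\zeta$, so that $\|X^\zeta\|\le CK$. The linear prediction for the state of the candidate is
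\begin{equation}
U_\zeta=S_TX^\zeta+G_T^\zeta ,
\end{equation}
where $G^\zeta$ is the noise term in the tube of $\zeta$.

\emph{One candidate.} Let $\mathcal A_\zeta$ be the event that $\|U_\zeta\|\le K/3$ and $|\ell_a(U_\zeta)|\le1$ for all $a$. We claim that for a suitable $K\ge1$ and all large $T$,
\begin{equation}
\Pr(\mathcal A_\zeta)\ge c\,T^{-2}e^{-\Lambda T},
\label{child}
\end{equation}
with $c$ independent of $T$, $\zeta$ and $X$.

By Eq.~(\ref{brownian}), $\ell_a(G_T^\zeta)=s_a\hat g_a$, where the $\hat g_a$ are independent standard Gaussians and $s_a^2=\sigma_a^2\int_0^Te^{2\lambda_as}ds$. For $T\ge1$ we have $ce^{\lambda_aT}\le s_a\le C\sqrt Te^{\lambda_aT}$. The condition $|\ell_a(U_\zeta)|\le1$ puts $\hat g_a$ in an interval of length $2/s_a$ inside $|\hat g_a|\le CK$. Together these conditions have probability at least $c_KT^{-2}e^{-\Lambda T}$.

For the decaying part write $(1-Q)G_T^\zeta=\sum_a\hat g_ak_a+G^\perp$, where $G^\perp$ is independent of $\hat g$ and
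\begin{equation}
k_a=\frac{\sigma_a}{s_a}\int_0^Te^{\lambda_as}S_s(1-Q)q_a\,ds .
\end{equation}
Equation~(\ref{split}) shows that $\|k_a\|\to0$ as $T\to\infty$, including when $\lambda_a=0$. It also gives $\langle\|G^\perp\|^2\rangle\le\langle\|(1-Q)G_T^\zeta\|^2\rangle\le C_0^2$, uniformly in $T$. So $\|G^\perp\|\le2C_0$ with probability at least $3/4$. When this and the conditions on $\hat g$ both hold,
\begin{align}
\|U_\zeta\|\le{}&\textstyle\sum_a\|e_a\|+2C_0\nonumber\\
&+CK\big(e^{-\kappa T}+\textstyle\sum_a\|k_a\|\big).
\end{align}
Choose $K=3(\sum_a\|e_a\|+2C_0+1)$. For large $T$ the last term is below $1$, which proves Eq.~(\ref{child}).

\emph{From prediction to solution.} Let $w$ be the noise $(W^1,W^2)$ accumulated since the start of the generation, on the region $0\le s\le T$, $|y|\le R+1$. Let $|w|$ be the supremum of $w$ and its spatial derivatives up to third order. Subtracting the noise as in Sec.~\ref{setup} shows that $G_s^\zeta$ is linear in $w$, with $\|G_s^\zeta\|\le C_T|w|$. Choose $N$ so that $\Pr(|w|>N)$ is less than half of the bound in Eq.~(\ref{child}).

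Call $\zeta$ a \emph{child} if $|w|\le2N$ and $\|U_\zeta\|\le2K/3$. Let $\tilde X_s$ solve Eq.~(\ref{duhamel}) in its tube, with data $X^\zeta$. For a child, Gronwall's inequality gives
\begin{align}
\sup_{s\le T}\|\tilde X_s\|&\le C_T(K+N),\label{between}\\
\|\tilde X_T-U_\zeta\|&\le C_T(K+N)\,\delta .\label{error}
\end{align}
Choose $\delta_0$ so that the bound in Eq.~(\ref{error}) is at most $K/3$. Choose $b_0$ so that Eq.~(\ref{between}) implies $(a)$ and $(b)$ on every ball of radius $L$ in the tube.

The solution $\tilde X$ equals the true field in the domain of dependence of the parent's ball, $|y|\le R-1+e^{-s}$. This domain contains the $(L+2)$-tube of $\zeta$ for all $s\le T$. For large $T$ it also contains the ball of physical radius $R$ about $\zeta$ at $s=T$. A child is therefore a parent of the next generation.

Moreover, all descendants of $\zeta$ lie within $2e^{-T}$ of it. During this generation their $L$-tubes lie inside its $(L+2)$-tube, and so are homogeneous.

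Take the points of $4L\mathbb Z^3$ with $|x|\le D-2$ as generation zero. Let $M_j$ be the size of generation $j$, so that $M_0\ge cD^3$. By the previous paragraph, generation $j$ lies in $E_{jT}$. By induction its points are at least $4Le^{-jT}$ apart, and children of different parents are more than $2Le^{-jT}$ apart. Keeping one child of each parent that has any, we obtain
\begin{equation}
Z_t\ge c\,e^{-3T}M_{j+1},\qquad jT\le t\le(j+1)T.
\label{count}
\end{equation}

\emph{Correlations between parents.} The kernel in Eq.~(\ref{noise}) decays slowly, so parents do not reproduce independently. Condition on the past up to time $jT$. Let $\chi(u)$ equal $1$ for $u\le1$ and $0$ for $u\ge2$, and be linear in between. The parent $x$ has at least
\begin{equation}
f_x=\chi(|w|/N)\sum_\zeta\chi(3\|U_\zeta\|/K)
\end{equation}
children. Take $\theta<d$ and put $\gamma=e^{(d-\theta)T}>1$. Equation~(\ref{child}) gives $\langle f_x\rangle\ge cT^{-2}e^{dT}\ge2\gamma$ for large $T$. This fixes $T$.

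We use the standard Gaussian interpolation inequality. Let $w,w'$ be jointly Gaussian centred vectors. Let $f,f'$ have Lipschitz constants $l,l'$ in the maximum norm. Then
\begin{equation}
|{\rm Cov}(f(w),f'(w'))|\le l\,l'\max_{i,k}|\langle w_iw'_k\rangle| .
\label{interp}
\end{equation}
To see this, multiply the cross-covariance by $\tau\in[0,1]$. The derivative of $\langle ff'\rangle_\tau$ is $\sum_{i,k}\langle w_iw_k'\rangle\langle\partial_if\,\partial_kf'\rangle_\tau$, while $\sum_i|\partial_if|\le l$ and $\sum_k|\partial_kf'|\le l'$. The inequality extends to continuous fields by discretization.

Each $f_x$ is Lipschitz in the norm $|w|$, with a constant that does not depend on the parent. Every derivative of $\sin|z|/|z|$ is $O(1/(1+|z|))$. Apply Eq.~(\ref{interp}) to $w$ and its derivatives. For parents a physical distance $\rho_{xx'}$ apart it gives
\begin{equation}
|{\rm Cov}(f_x,f_{x'})|\le\frac{C}{1+\rho_{xx'}} .
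\end{equation}
The parents are separated points in three dimensions, so $\sum_{x'}(1+\rho_{xx'})^{-1}\le CM_j^{2/3}$. The sum $\sum_xf_x$ thus has mean at least $2\gamma M_j$ and variance at most $CM_j^{5/3}$. By Chebyshev's inequality,
\begin{equation}
\Pr(M_{j+1}<\gamma M_j\mid\text{past})\le CM_j^{-1/3}.
\label{cheb}
\end{equation}

Summing over the first generation at which growth fails, we find that $M_j\ge\gamma^jM_0$ for all $j$, except with probability $CM_0^{-1/3}\le C/D$.

It remains to treat small $D$. We have $\langle M_j\rangle\ge(2\gamma)^jM_0$ and $M_j\le(Ce^{3T})^jM_0$. For each fixed $j$, the event $M_j\ge\gamma^jM_0$ therefore has probability bounded below. Take $j$ so large that, by Eq.~(\ref{cheb}), growth continues forever from this event with probability at least $1/2$. With Eq.~(\ref{count}), this proves (B).

\subsection{The end time $t_f$}

To prove (C) we keep the same construction, now with $\Lambda\ge3$, and bound the chance that one parent has a child.

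Take candidates $\zeta\ne\zeta'$ and put $s_*=\ln(C_1/|\zeta-\zeta'|)$, with $C_1$ a large constant. For $s\ge s_*$, Eq.~(\ref{noise}) shows that the cross-correlation matrix of their increments $d\beta_a$ has norm at most $1/2$. The joint correlation matrix is then at least half the identity.

Suppose $s_*\le T-1$. The covariance of the amplitudes $\ell_a(U_{\zeta'})$, conditioned on the amplitudes $\ell_a(U_\zeta)$, is then at least the diagonal matrix with entries $\frac12\sigma_a^2\int_0^{T-s_*}e^{2\lambda_as}ds$. Their conditional density is at most $Ce^{-\Lambda(T-s_*)}$. If $s_*>T-1$, we bound the conditional probability by one. In both cases
\begin{equation}
\Pr(\mathcal A_\zeta\cap\mathcal A_{\zeta'})\le\frac{Ce^{-\Lambda T}}{(1+e^T|\zeta-\zeta'|)^\Lambda},
\end{equation}
and this also holds for $\zeta=\zeta'$.

The number of events $\mathcal A_\zeta$ that occur therefore has second moment at most $CTe^{dT}$. Its mean is at least $cT^{-2}e^{dT}$. By the Cauchy--Schwarz inequality, it is nonzero with probability at least $cT^{-5}e^{dT}$. Choose $T$ so that this exceeds $2e^{(d-\theta)T}$, and $N$ so that $\Pr(|w|>N)\le e^{(d-\theta)T}$. Every parent then has a child with probability at least $e^{(d-\theta)T}$. Following one line of descent proves (C).

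For $3/2<\mu<2$, statements (A) and (C) fix the decay rate of $\Pr(t_f>t)$ at $4\mu-6$, to within $\theta$. For every $\mu>3/2$ and $\theta<4\mu-6$, integrating Eq.~(\ref{upper}) gives
\begin{equation}
\langle t_f\rangle\le\frac{1+\ln[CD^3(1+b+h)^4]}{4\mu-6-\theta}.
\label{meantime}
\end{equation}

The threshold case $\mu=3/2$ can be decided when the hilltop is exactly quadratic, $\delta=0$. Given the initial data, the amplitudes $y_a=\ell_a(X_t)$ are independent and obey $dy_a=\lambda_ay_a\,dt+\sigma_a\,d\beta_a$. Each $y_i$ lies in a given bounded interval at time $t$ with probability at most $Ce^{-t/2}$.

The probability that $y_0$ stays in a bounded interval decays at a rate given by the lowest Dirichlet eigenvalue of
\begin{equation}
-\frac{\sigma^2}{2}\partial_y^2+\frac{\mu^2y^2}{2\sigma^2}+\frac\mu2 .
\end{equation}
This eigenvalue strictly exceeds its value $\mu$ on the whole line (see also Ref.~\cite{td}). The total rate is thus greater than $3$. The grid argument of Sec.~\ref{probability} then gives $t_f<\infty$ with probability one.

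\subsection{Several fields}

Consider $n$ fields at a maximum with tachyonic masses $m_I>0$, each with its own independent noise. Let $\delta$ bound the variation of the Hessian on the ball $|\phi|\le b$, and continue $r$ outside this ball by radial projection. The map $S_t$ is a direct sum of the single-field maps.

List the modes $e_a$ of all the fields in order of decreasing rate. The proofs used only this ordering, the splitting in Eq.~(\ref{split}), and the noise properties in Eqs.~(\ref{noise}) and (\ref{brownian}). They therefore carry over, with different fixed powers of $T$ and of $1+b+h$, and with
\begin{equation}
\Lambda=\sum_{I=1}^n\big[\mu_I+3\max(\mu_I-1,0)\big].
\end{equation}
Homogeneous self-reproduction can be eternal for $\Lambda<3$, and it ends for $\Lambda>3$. For two equal masses the threshold is $\mu=9/8$, whereas the volume criterion $\sum_I\mu_I=3$ gives $3/2$. For three or more equal masses the two thresholds coincide.

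\section{Conclusion}

Requiring homogeneity does end self-reproduction, but only on hilltops with $\eta_V$ below $-9/4$. There are three regimes.

For $m^2\le4H^2$, homogeneity leaves the known exponent $3-\mu$ unchanged. This includes the example $m\ll H$ of Ref.~\cite{mhp}. The time $3H/m^2$ found there is the decay time of the homogeneous fraction, while the number of homogeneous domains keeps growing.

For $4H^2<m^2<27H^2/4$, walls can form, yet homogeneous domains still multiply forever with positive probability. Their exponent is $6-4\mu$, which is smaller than that of the volume.

For $m^2>27H^2/4$, self-reproduction stops, after a mean time bounded by Eq.~(\ref{meantime}). It does so even though the volume criterion indicates eternal inflation up to $m^2=18H^2$.

These results are theorems about Eqs.~(\ref{langevin}) and (\ref{noise}), in which the background is fixed and the noise has its hilltop amplitude. For fixed tolerances, the mean energy density of a homogeneous domain differs from $V_0$ by a fraction of order $H^2/M_P^2$. This motivates the model, but we have not derived it from the Einstein equations, and we have not evaluated $b_0$ or $\delta_0$ numerically. As with the usual absorbing boundaries, a domain that loses homogeneity is not counted again. The time $t_f$ thus marks the end of uninterrupted self-reproduction at the hilltop. It does not exclude thin inflating walls, later upward tunnelling, or eternal inflation elsewhere on the potential.

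\end{document}
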